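# A short proof of Naslund's theorem on $k$-right corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naslund introduced the partition rank to prove that, if $\mathbb F_q$ has characteristic greater than $k$, then every subset of $\mathbb F_q^n$ with more than $\binom{n+(k-1)q}{(k-1)(q-1)}$ points contains a $k$-right corner. We give a half-page proof by induction on $k$. It uses only the count of monomials of bounded degree and the fact that a spanning set contains a basis. The proof gives a smaller bound and works in every characteristic. When $q$ is not prime, it also lowers the exponent of $n$.

## 1. Introduction

Let $q=p^r$ with $p$ prime, let $n,k\ge 1$, and let $\langle\cdot,\cdot\rangle$ be the standard dot product on $\mathbb F_q^n$. A **$k$-right corner** is a tuple $(z;x_1,\dots,x_k)$ of $k+1$ *distinct* points of $\mathbb F_q^n$ such that
$$\langle x_i-z,\;x_j-z\rangle=0\qquad\text{for all }1\le i<j\le k.$$
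Any two distinct points form a $1$-right corner, and a $2$-right corner is a right angle.

**Theorem A** (Naslund [5, Theorem 2]). *Suppose $p>k$. If $A\subseteq\mathbb F_q^n$ and*
$$|A|>\binom{n+(k-1)q}{(k-1)(q-1)},$$
*then $A$ contains a $k$-right corner.*

### Previous work

For $k=2$ and odd $q$, the following upper bounds are known for the size of a set with no right angle.

| Source | Bound |
|---|---|
| Bennett [1] | $O(q^{(n+2)/3})$ |
| Ge and Shangguan [3] | $\binom{n+q}{q-1}+3$ |
| Naslund [5, Theorem 1] | $\binom{n+q-1}{q-1}+\binom{n+q-2}{q-2}+2$ |
| Bursics, Matolcsi, Pach and Schrettner [2] | $4q(q-1)\binom{n+q-2}{q-2}+2q$ |

For general $k$, Theorem A is, to my knowledge, the best previous bound that is polynomial in $n$, and its only known proof uses partition rank.

The main difficulty is distinctness. A nonzero vector over a finite field can be orthogonal to itself, so the orthogonality equations can have solutions with $x_i=x_j\ne z$. Naslund's proof deals with this in four steps:

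1. It determines the partition rank of a diagonal tensor.
2. It builds a distinctness indicator from a signed sum over the symmetric group $S_{k+1}$, and uses it to make a diagonal tensor. The diagonal entries are $\pm k!$, which is why $p>k$ is assumed.
3. It decomposes this tensor over the set partitions of $\{1,\dots,k+1\}$ and bounds the degrees in each piece.
4. It groups the pieces and adds their ranks using the Chu–Vandermonde identity.

Omar [6] later explained and generalized the second step by Möbius inversion on the partition lattice, still within the partition rank method.

### What is new

We give a proof that needs none of these four steps, and that proves a stronger statement. Put
$$M_k=\sum_{j=0}^{k-1}\binom{n+j(q-1)}{n}.$$

**Theorem 1.** *Let $q$ be any prime power and let $n,k\ge1$. Every set $A\subseteq\mathbb F_q^n$ with $|A|>M_k$ contains a $k$-right corner.*

There is no hypothesis on the characteristic. Whenever $p>k\ge2$, the number $M_k$ is strictly smaller than the bound in Theorem A.

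The idea is to set aside a small part $B$ of $A$ that detects every low-degree polynomial not vanishing identically on $A$. We then find a $(k-1)$-right corner outside $B$ and complete it with a point inside $B$. The new point is automatically distinct from the old ones.

## 2. The proof

**Proof of Theorem 1.** We use induction on $k$. Since $M_1=1$, the case $k=1$ is immediate.

Let $k\ge2$ and $D=(k-1)(q-1)$. For $a\in A$, let $v(a)$ be the vector of values at $a$ of the $\binom{n+D}{n}$ monomials in $n$ variables of total degree at most $D$. Choose $B\subseteq A$ so that $(v(b))_{b\in B}$ is a basis of the span of $\{v(a):a\in A\}$. Then $|B|\le\binom{n+D}{n}$. If $f$ is a polynomial of degree at most $D$, then $f(a)$ is a linear function of $v(a)$. Hence
$$\text{every polynomial of degree at most $D$ that vanishes on $B$ vanishes on $A$.}\tag{$*$}$$

We have $|A\setminus B|>M_k-\binom{n+D}{n}=M_{k-1}$. By induction, $A\setminus B$ contains a $(k-1)$-right corner $(z;x_1,\dots,x_{k-1})$. The polynomial
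$$f(x)=\prod_{i=1}^{k-1}\Bigl(1-\langle x-z,\;x_i-z\rangle^{q-1}\Bigr)$$
has degree at most $D$, and $f(z)=1$. By $(*)$, there is a point $x_k\in B$ with $f(x_k)\neq0$. Since $t^{q-1}=1$ for every nonzero $t\in\mathbb F_q$, it follows that
$$\langle x_k-z,\;x_i-z\rangle=0\qquad\text{for }i=1,\dots,k-1.$$
The point $x_k$ lies in $B$, while $z,x_1,\dots,x_{k-1}$ do not. So all $k+1$ points are distinct, and $(z;x_1,\dots,x_k)$ is a $k$-right corner in $A$. $\square$

**Proof of Theorem A.** It suffices to show that $M_k\le\binom{n+(k-1)q}{(k-1)(q-1)}$. For $k=1$ both sides equal $1$. For $k\ge2$, with $D=(k-1)(q-1)$,
$$M_k\;\le\;\sum_{d=0}^{D}\binom{n+d}{n}\;=\;\binom{n+D+1}{D}\;\le\;\binom{n+D+k-1}{D}\;=\;\binom{n+(k-1)q}{(k-1)(q-1)}.\qquad\square$$

If $k\ge2$ and $q\ge3$, the first inequality is strict, because the term $d=1$ does not occur in $M_k$. Also $M_2=\binom{n+q-1}{q-1}+1$, so Theorem 1 implies Naslund's separate bound for right angles [5, Theorem 1].

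## 3. A smaller exponent when $q$ is not prime

This section is not needed for Theorem A. It records what the same argument gives when it is run over the prime field.

**Theorem 2.** *Let $q=p^r$ and $n,k\ge1$. Every set $A\subseteq\mathbb F_q^n$ with*
$$|A|>\sum_{j=0}^{k-1}\binom{rn+jr(p-1)}{rn}$$
*contains a $k$-right corner. In particular, for fixed $k$ and $q$, a set with no $k$-right corner has $O\bigl(n^{(k-1)r(p-1)}\bigr)$ points.*

**Proof.** Fix a basis of $\mathbb F_q$ over $\mathbb F_p$, with coordinate maps $\lambda_1,\dots,\lambda_r:\mathbb F_q\to\mathbb F_p$. This identifies $\mathbb F_q^n$ with $\mathbb F_p^{rn}$. We again use induction on $k$, and the case $k=1$ is immediate.

Let $k\ge2$ and $D=(k-1)r(p-1)$. Choose $B\subseteq A$ as before, now using monomials in the $rn$ coordinates over $\mathbb F_p$. Then $|B|\le\binom{rn+D}{rn}$, and $(*)$ holds for polynomials over $\mathbb F_p$ in these coordinates. By induction, $A\setminus B$ contains a $(k-1)$-right corner $(z;x_1,\dots,x_{k-1})$.

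Each map $x\mapsto\lambda_s(\langle x-z,x_i-z\rangle)$ is affine over $\mathbb F_p$. Therefore
$$f(x)=\prod_{i=1}^{k-1}\prod_{s=1}^{r}\Bigl(1-\lambda_s\bigl(\langle x-z,\;x_i-z\rangle\bigr)^{p-1}\Bigr)$$
has degree at most $D$. Since $f(z)=1$, there is a point $x_k\in B$ with $f(x_k)\ne0$. For each $i<k$, all $r$ coordinates of $\langle x_k-z,x_i-z\rangle$ then vanish. As $x_k\in B$, it differs from $z,x_1,\dots,x_{k-1}$. So $(z;x_1,\dots,x_k)$ is a $k$-right corner. $\square$

For $r\ge2$ we have $r(p-1)<q-1$. Thus, for $k\geq 2$, Theorem 2 improves the exponent $(k-1)(q-1)$ of Theorem A. For $k=2$ and odd non-prime $q$, it also improves the exponent $q-2$ of [2]. For example, a subset of $\mathbb F_9^n$ with no right angle has $O(n^4)$ points, where [2] gives $O(n^7)$. For $k=2$ and a fixed odd prime $q$, the bound of [2] remains better than ours when $n$ is large.

## Sources of the ingredients

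Detecting $t=0$ by $1-t^{q-1}$ is classical. The polynomial $f$ in Section 2 consists of those factors of Naslund's orthogonality polynomial [5, Section 5] that involve $x_k$. Passing to a spanning subset is also standard: in coding theory $B$ is called an information set, and the same device underlies the method of representative families, which goes back to Lovász [4]. The new step is to remove $B$ *before* applying the induction hypothesis. This replaces both the distinctness indicator and the partition rank.
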